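# One odd cycle per clause: a short proof that Independent Set is hard to approximate at twin-width 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnet, Dumas and Duron proved that, unless the Exponential-Time Hypothesis (ETH) fails, there is a $\gamma>0$ such that Max Independent Set has no polynomial-time $n^{\gamma/(\log\log n)^2}$-approximation on graphs given with a 4-sequence. We give a short proof whose only outside ingredient is the basic PCP theorem. It uses no near-linear PCP, no sparsification, no bound on variable occurrences and no theorem on the twin-width of subdivisions. It also needs only the weaker hypothesis $\mathrm{NP}\not\subseteq\mathrm{SUBEXP}$.

## 1. Introduction

Logarithms are in base 2, and $r_\gamma(n)=n^{\gamma/(\log\log n)^2}$.

Two disjoint vertex sets of a graph form a *red pair* if there is both an edge and a non-edge between them. A *$d$-sequence* starts from the partition of the vertices into singletons and merges two parts at a time until one part remains. At all times, each part must be in at most $d$ red pairs. The *twin-width* is the least $d$ for which a $d$-sequence exists [8].

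A *$\gamma$-algorithm* is a polynomial-time algorithm that, given an $n$-vertex graph $G$ and a 4-sequence of $G$, returns an independent set of size at least $\alpha(G)/r_\gamma(n)$.

### Previous results

Bergé, Bonnet, Déprés and Watrigant [4] approximate Max Independent Set within $n^{O(1/\log\log n)}$ in polynomial time, given an $O(1)$-sequence. The best known lower bound is the main theorem of Bonnet, Dumas and Duron [6, Theorem 1]:

> Unless ETH fails, there is a $\gamma>0$ for which no $\gamma$-algorithm exists.

They prove the same for Min Coloring. I know of no other proof of either result. At twin-width 3, even the NP-hardness of Max Independent Set is open [5].

### Results

**Theorem 1.** *For every $\eta>0$ there is a $\gamma>0$ with the following property. If a $\gamma$-algorithm exists, then 3-SAT on inputs of length $s$ can be solved in time $2^{O(s^\eta)}$.*

Let $\mathrm{SUBEXP}=\bigcap_{\eta>0}\mathrm{DTIME}(2^{s^\eta})$.

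**Corollary 2.** *If ETH holds, or merely if $\mathrm{NP}\not\subseteq\mathrm{SUBEXP}$, then there is a $\gamma>0$ for which no $\gamma$-algorithm exists.*

*Proof.* Suppose $\gamma$-algorithms exist for all $\gamma>0$. By Theorem 1, 3-SAT is in SUBEXP, and hence so is all of NP. A 3-SAT formula with $v$ variables and no repeated clause has length $O(v^3\log v)$. So $\eta=1/4$ already gives time $2^{o(v)}$, and ETH fails. ∎

Corollary 2 contains the theorem of [6] at full strength. The weaker hypothesis matters, because two refutations of ETH were announced in October 2026 (see [11]). We do not use them. Their running time is $2^{v^{1-o(1)}}$, which is consistent with $\mathrm{NP}\not\subseteq\mathrm{SUBEXP}$.

### What is new and what is borrowed

We keep the plan of [6]: build an $M$-vertex graph of twin-width at most 4 with gap $1+\Omega(1/\log M)$, then take its $k$-th lexicographic power. Three changes remove the machinery used there.

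1. **Edges between opposite literals are not subdivided.** In [6] each such edge becomes a long path, so the formula must first be given bounded occurrences. We leave these edges as bicliques, which need no extra vertices. The only gadget is an odd cycle, and the independence number can be read off directly.

2. **The graph comes with its own 4-sequence.** The proof in [6] cites the subdivision theorem of [3]. Our vertices are labelled by binary words, and we merge equal labels.

3. **The exponent is a small power of $M$.** In [6] the exponent is nearly linear in the formula size, and the proof relies on Dinur's near-linear PCP [9]. But the gap estimate needs only $\log k=\Omega(\log M)$. Taking $k\approx M^{1/t}$ for a large constant $t$ absorbs any polynomial blow-up. This also gives the weaker hypothesis.

Joining opposite literals goes back to Karp [10], and the use of even paths to Poljak [13]. Folding paths onto a binary tree is the idea behind the theorem of Bergé, Bonnet and Déprés [3]. Bicliques linked by long gadgets also appear, for another purpose, in Bonnet and Chang [5]. Lemma 5 is known [7], and we include its proof.

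### The one result we cite

Write $\mathrm{val}(\varphi)$ for the largest number of clauses of $\varphi$ that one assignment satisfies.

**PCP theorem [1, 2].** *There are a rational $\varepsilon\in(0,1)$ and a polynomial-time map from 3-SAT instances $\psi$ to formulas $\varphi$, with $m\ge1$ clauses of three literals each, such that:*

- *if $\psi$ is satisfiable, then $\mathrm{val}(\varphi)=m$;*
- *otherwise, $\mathrm{val}(\varphi)\le(1-\varepsilon)m$.*

Sections 2 and 3 prove Theorem 1 from this statement.

## 2. The graph

Let $\varphi$ have $m$ clauses of three literals each, and put $\ell=\lceil\log(6m)\rceil$. At most $3m\le2^{\ell-1}$ variables occur. Give each its own binary word $u$ of length $\ell-1$, and identify its two literals with the words $u0$ and $u1$.

The *path of a literal* $w=w_1\cdots w_\ell$ has $2\ell+1$ vertices, labelled in order
$$\varnothing,\quad w_1,\quad w_1w_2,\quad\dots,\quad w,\quad\dots,\quad w_1w_2,\quad w_1,\quad\varnothing,$$
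where $\varnothing$ is the empty word. Its middle vertex is called a *terminal*.

Build $G$ as follows.

- For each clause, take fresh copies of the paths of its three literals. Join them end to end, by three new edges, into a cycle of length $6\ell+3$.
- Add a *conflict edge* between every two terminals labelled by opposite literals.

The graph $G$ has $M=(6\ell+3)m$ vertices.

**Lemma 3.** $\alpha(G)=3\ell m+\mathrm{val}(\varphi)$.

*Proof.* An independent set $I$ has at most $3\ell+1$ vertices on each cycle. If it avoids the three terminals of a cycle, it has at most $3\ell$ there, because the rest of the cycle consists of three paths on $2\ell$ vertices. No two terminals in $I$ carry opposite literals, so one assignment makes all their literals true. Hence at most $\mathrm{val}(\varphi)$ cycles have a terminal in $I$, and $|I|\le3\ell m+\mathrm{val}(\varphi)$.

Conversely, fix an optimal assignment. Keep one true terminal in each satisfied clause and delete all other terminals. No conflict edge remains. An unsatisfied clause leaves three paths on $2\ell$ vertices, which contain $3\ell$ independent vertices. A satisfied clause leaves two paths, on $2\ell$ and $4\ell+1$ vertices, which contain $3\ell+1$. ∎

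**Lemma 4.** *$G$ has a 4-sequence, computable in polynomial time.*

*Proof.* The labels form a binary tree with root $\varnothing$, in which the parent of a word is obtained by deleting its last letter. The ends of a cycle edge have labels that are equal or adjacent in this tree.

*Phase 1: merge equal labels.* Scan the cycles one after another, going once around each from a vertex labelled $\varnothing$. Merge each scanned vertex with the part formed by the earlier vertices of the same label, if there are any. At any time, the parts are the unscanned singletons and one *bag* for each label seen so far.

If a conflict edge joins two parts, their labels are opposite literals, so the two parts are completely joined. Hence every red pair is joined by a cycle edge, and it suffices to count neighbouring parts along cycle edges.

- An unscanned singleton has at most two.
- A bag has at most three among the other bags, and the root bag has at most two.
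- At most two cycle edges lead from scanned to unscanned vertices. One leaves the vertex scanned last. The other leaves the first vertex of the current cycle, which is in the root bag.

So the root bag is in at most $2+2$ red pairs, and every other bag is in at most $3+1$.

*Phase 2: collapse the tree.* Now every part is a bag. An inner bag has edges only to its parent and children, and a leaf bag only to its parent and sibling. Repeatedly merge a deepest bag into its parent, keeping the parent's label. This makes no new pair of bags adjacent: the only other possible neighbour of the merged bag is its sibling, which is already adjacent to the parent. So every part has at most three neighbouring parts until the end. ∎

## 3. Amplification

The lexicographic product $G[H]$ replaces each vertex of $G$ by a copy of $H$. Two copies are completely joined if the corresponding vertices of $G$ are adjacent, and have no edge between them otherwise. Put $G^1=G$ and $G^k=G[G^{k-1}]$.

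**Lemma 5.** *Let $G$ be any graph on $M\ge2$ vertices. Then $\alpha(G^k)=\alpha(G)^k$. Given a 4-sequence of $G$, one can build $G^k$ and a 4-sequence of it in time polynomial in $M^k$.*

*Proof.* An independent set of $G[H]$ is obtained by choosing an independent set of copies, and an independent set inside each chosen copy. So $\alpha(G[H])=\alpha(G)\alpha(H)$.

Given 4-sequences of $G$ and $H$, first contract each copy of $H$ by the sequence of $H$. Parts in different copies never form a red pair. Then merge the copies by the sequence of $G$. Two unions of copies form a red pair exactly when the corresponding subsets of $V(G)$ do. This gives a 4-sequence of $G[H]$.

Both claims follow by induction on $k$. ∎

**Proof of Theorem 1.** Let $\psi$ be a 3-SAT instance of length $s\ge2$. Compute $\varphi$ by the PCP theorem, and build the graph $G$ of Section 2. It has $M\le s^b$ vertices, for an absolute constant $b$. Fix an integer $t>b/\eta$ and put
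$$\gamma=\frac{\varepsilon}{4t^2},\qquad k=\lceil M^{1/t}\rceil,\qquad n=M^k,\qquad a=(3\ell+1)m.$$
The constant $\gamma$ depends only on $\eta$. Since $2^\ell\le12m\le M$, we have $m\le a\le4m\log M$.

As $\log\log n\ge\log k\ge(\log M)/t$,
$$\log r_\gamma(n)=\frac{\gamma k\log M}{(\log\log n)^2}\le\frac{\varepsilon k}{4\log M}\le k\cdot\frac{\varepsilon m}{a}.$$
Now apply $1-x<2^{-x}$, valid for $x>0$, with $x=\varepsilon m/a$. This gives
$$(a-\varepsilon m)^k<\frac{a^k}{r_\gamma(n)}.\tag{1}$$

Run the $\gamma$-algorithm on $G^k$, with the 4-sequence from Lemmas 4 and 5. By Lemmas 3 and 5, there are two cases.

- If $\psi$ is satisfiable, then $\alpha(G^k)=a^k$. By (1), the output has more than $(a-\varepsilon m)^k$ vertices.
- If $\psi$ is unsatisfiable, then $\alpha(G^k)\le(a-\varepsilon m)^k$, so the output has at most that many vertices.

Thus the size of the output decides $\psi$. The total time is
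$$s^{O(1)}+n^{O(1)}=2^{O(s^{b/t}\log s)}\le2^{O(s^\eta)}.\qquad∎$$

## 4. Supplement: Min Coloring

The proof of the main theorem is complete. The same method gives the companion result [6, Theorem 2], again under the weaker hypothesis.

**Theorem 6.** *Theorem 1 and Corollary 2 also hold for polynomial-time $r_\gamma(n)$-approximation of Min Coloring on graphs given with a 4-sequence.*

We start from the following form of the PCP theorem, due to Petrank [12].

> There are a rational $\varepsilon\in(0,1)$ and a polynomial-time map from 3-SAT instances $\psi$ to graphs $F$ with $m\ge1$ edges, with the following property. If $\psi$ is satisfiable, then $F$ is 3-colourable. Otherwise, every map $V(F)\to\mathbb Z_3$ leaves at least $\varepsilon m$ edges monochromatic.

The doubling of every second path vertex below is taken from [6].

*Proof.* **Construction.** Delete the isolated vertices of $F$ and put $\ell=\lceil\log(8m)\rceil$. Give each vertex $v$ its own binary word $z$ of length $\ell-2$. Let $w(v,0),w(v,1),w(v,2)$ be the words $z00,z01,z10$.

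For each edge $uv$ of $F$, oriented arbitrarily, and each $c\in\mathbb Z_3$, take a fresh path $p_0\cdots p_{2\ell+1}$. Label $p_0,\dots,p_\ell$ by the prefixes of $w(u,c)$ in decreasing length. Label $p_{\ell+1},\dots,p_{2\ell+1}$ by the prefixes of $w(v,c)$ in increasing length.

For each $v$ and all $c\ne c'$, join every vertex labelled $w(v,c)$ to every vertex labelled $w(v,c')$ by a conflict edge. Finally, for $1\le i\le\ell$, give each $p_{2i-1}$ an adjacent twin $p'_{2i-1}$. Call the resulting graph $G$.

The vertices made for one edge of $F$ split into $3\ell+2$ triangles. These are the three vertices $p_0$, the three vertices $p_{2\ell+1}$, and the sets $\{p_{2i-1},p'_{2i-1},p_{2i}\}$. So $G$ has $M=3a$ vertices, where $a=(3\ell+2)m$. Since $\ell\ge3$ and $2^\ell\le16m\le M$, we again have $m\le a\le4m\log M$.

**A 4-sequence.** Merge the twins, which creates no red pair. Run Phase 1 of Lemma 4, scanning each path from end to end. Now at most one path edge leads from scanned to unscanned vertices, so each part is in at most $3+1$ red pairs.

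For each vertex word $z$, the five bags $z0,z1,z00,z01,z10$ have at most three neighbours each. These neighbours all lie among the five bags and the bag $z$. Merge the three leaves into their parents, one at a time. From the first merge on, at most four of the five parts remain, so each has at most four neighbours. No other part gains a neighbour. Once this is done for every $z$, Phase 2 applies.

**If $\psi$ is satisfiable, then $\chi(G)\le3$.** Let $\mu:V(F)\to\mathbb Z_3$ be a proper colouring. On the path of $(uv,c)$, give $p_0,p_2,\dots,p_{2\ell}$ the colour $\mu(u)+c$. Give each twin pair the other two colours, and give $p_{2\ell+1}$ the colour $\mu(v)+c$. This is proper along the paths because $\mu(u)\ne\mu(v)$. It is proper on conflict edges because every vertex labelled $w(v,c)$ gets the colour $\mu(v)+c$.

**Otherwise, $\alpha(G)\le a-\varepsilon m$.** Let $I$ be independent. For each $v$, at most one label $w(v,c)$ occurs in $I$. Set $\mu(v)=c$ for that label, and choose $\mu(v)$ arbitrarily if there is none.

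Suppose that $\mu(u)=\mu(v)=c$ and that $I$ meets all triangles of the edge $uv$. Then $I$ contains both ends of the path of $(uv,c)$. But $p_0\in I$ forces $p_2,p_4,\dots,p_{2\ell}\in I$ in turn, contradicting $p_{2\ell+1}\in I$. So $I$ misses a triangle for each of the at least $\varepsilon m$ monochromatic edges.

**Amplification.** Choose $t,\gamma,k,n$ as in Section 3, so that (1) holds. If $\psi$ is satisfiable, the product colouring gives $\chi(G^k)\le3^k$. By (1), the approximation algorithm then uses at most $3^kr_\gamma(n)<(3a)^k/(a-\varepsilon m)^k$ colours. Otherwise,
$$\chi(G^k)\ge\frac{n}{\alpha(G^k)}\ge\frac{(3a)^k}{(a-\varepsilon m)^k}.$$
So the number of colours used decides $\psi$, in time $2^{O(s^\eta)}$. ∎
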